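\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{The dimension of the CLE gasket via Hadamard's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gasket of the conformal loop ensemble $\CLE_\kappa$ is what remains of
the domain after every point surrounded by a loop has been removed. We give a
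short proof of the theorem of Miller--Sun--Wilson [\emph{Ann. Probab.}
\textbf{42} (2014) 1644--1665] that for $4<\kappa<8$ its Hausdorff dimension
is almost surely $2-(8-\kappa)(3\kappa-8)/(32\kappa)$. We run the exploration
toward two points with their Green's function as the clock. By Hadamard's
formula, the two log-conformal radii then decrease at reciprocal speeds, and
the two-point estimate follows from the Kunita--Watanabe inequality. No
estimate on the shape of an SLE curve is needed, and the same second moment
computation gives the result with probability one.
\end{abstract}

\section{Introduction}\label{s:intro}

The conformal loop ensembles $\CLE_\kappa$, $8/3<\kappa<8$, are conformally
invariant random families of noncrossing loops in a simply connected domain
$D\subsetneq\mathbb{C}$ \cite{She,SW}. They were introduced to describe the
joint scaling limit of the interfaces in critical lattice models. For
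$4<\kappa<8$ the loops touch themselves, one another and the boundary. A loop
\emph{surrounds} a point if it has nonzero winding number about it, and the
\emph{gasket} $\cG$ consists of those points of $D$ which no loop surrounds.
The purpose of this article is to give a simpler proof of the following
theorem of Miller, Sun and Wilson \cite{MSW}.

\begin{theorem}\label{t:main}
Let $4<\kappa<8$ and let $D\subsetneq\mathbb{C}$ be a simply connected domain.
The gasket of a $\CLE_\kappa$ in $D$ almost surely has Hausdorff dimension
$2-\alpha$, where
\begin{equation}\label{e:alpha}
\alpha\equiv\frac{(8-\kappa)(3\kappa-8)}{32\kappa}.
\end{equation}
\end{theorem}

This value was predicted by Duplantier and Saleur \cite{DS,Dup}. The upper
bound is due to Schramm, Sheffield and Wilson \cite{SSW}, following work of
Lawler, Schramm and Werner \cite{LSW} on $\kappa=6$. For $\kappa\le4$, Nacu
and Werner \cite{NW} obtained the lower bound from Brownian loop soups. For
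$\kappa>4$, the proof in \cite{MSW} selects the points around which the
exploration closes a clockwise loop at every scale. It bounds the probability
of such a loop from below by controlling a conditioned diffusion, steering an
SLE along a prescribed hook, and closing the hook with harmonic measure
estimates. A renewal argument then turns positive probability into
probability one. The lower bound can also be read off from recent estimates of
Miller and Yuan \cite{MY} for the gasket measure of Miller and Schoug
\cite{MSch}; these rest on Liouville quantum gravity and on the theory of
partially explored CLE.

Like \cite{MSW}, we use the second moment method, but we make no attempt to
separate two points $z$ and $w$ geometrically. Each point carries a one-point
martingale, whose natural clock is the decrease of the log-conformal radius at
that point. Two martingales can become correlated only while both clocks are
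running. Hadamard's formula says that the geometric mean of the two speeds is
exactly the rate at which the Green's function of $z$ and $w$ decreases.
While the Green's function is large, Koebe's theorem keeps both conformal radii
at least of order $|z-w|$. Once it is small, it has little room left to
decrease, so little further correlation can arise. In particular, points at
large hyperbolic distance contribute almost nothing to the variance, which
removes the need for a zero--one law.

The one-point martingale is taken from \cite{LSW,SSW}. Hadamard's formula is
used to compute covariations in the couplings of SLE with the Gaussian free
field \cite{SS,Dub,IK}, and that is the source of our use of it, although no
field appears below. A related argument is that of Schoug, Sep\'ulveda and
Viklund \cite{SSV}, who derive a two-point estimate for $\CLE_4$ and other
two-valued sets from the correlations of imaginary chaos. Imposing a barrier
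before taking second moments is a standard device; see, e.g., \cite{Ber}. From
the theory of CLE we use only its construction, and we include proofs of the
one-point estimate and the upper bound.

\subsection*{Outline}
Section~\ref{s:prelim} recalls the construction of $\CLE_\kappa$ and contains
two computations, one with It\^o's formula and one with Loewner's equation.
Section~\ref{s:proofs} combines them to obtain Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

Throughout, $4<\kappa<8$ and $q\equiv8/\kappa-1$. Since
$\alpha=q(3\kappa-8)/32$, we have
\begin{equation}\label{e:range}
0<q<1,\qquad q/8<\alpha<1/2.
\end{equation}
Let $\D$ be the unit disk. If $f$ maps $\D$ conformally onto $U$ with
$f(0)=z$, the conformal radius and the Green's function of $U$ are
\[
\CR(z,U)\equiv|f'(0)|,\qquad G_U(z,w)\equiv-\log|f^{-1}(w)|.
\]
The function $G_U$ is symmetric and conformally invariant, and
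$G_\D(z,w)=\log(|1-\bar zw|/|z-w|)$.

\subsection{The exploration tree}\label{ss:tree}

We recall the definitions of \cite[Sections 3 and 4]{She}. Let $B$ be a
standard Brownian motion, and let $\theta$ be the continuous $[0,2\pi]$-valued
process, adapted to $B$ and instantaneously reflected at the endpoints, which
solves
\begin{equation}\label{e:theta}
\theta_t=\sqrt\kappa\,B_t+\frac{\kappa-4}{2}\int_0^t\cot(\theta_s/2)\,ds.
\end{equation}
Near either endpoint $\theta$ behaves like a Bessel process of dimension
$3-8/\kappa>1$, which is why the integral converges absolutely and there is no
local time term. Set
\begin{equation}\label{e:loewner}
\xi_t\equiv\theta_t-\int_0^t\cot(\theta_s/2)\,ds,\qquad
W_t\equiv e^{i\xi_t},\qquad
\partial_tg_t(w)=g_t(w)\frac{W_t+g_t(w)}{W_t-g_t(w)},\quad g_0(w)=w.
\end{equation}
Let $D_t$ be the set of $w\in\D$ for which the solution exists in $\D$ through
time $t$. Then $g_t$ maps $D_t$ conformally onto $\D$, with $g_t(0)=0$ and
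$g_t'(0)=e^t$. There is a continuous curve $\eta$, the radial
$\SLE_\kappa(\kappa-6)$ from $1$ to $0$, such that $D_t$ is the component of
$\D\setminus\eta[0,t]$ containing $0$ \cite{IG1}. The process with target
$z\in\D$ is its image under the automorphism of $\D$ which fixes $1$ and sends
$0$ to $z$.

Note that $\xi|_{[0,t]}$ determines $\theta|_{[0,t]}$. Indeed, $\cot(x/2)$ is
decreasing on $(0,2\pi)$, so the squared difference of two solutions $\theta$
of the first equation in \eqref{e:loewner} is nonincreasing, hence zero. Thus
$\eta$, $\theta$ and $B$ generate the same filtration.

\begin{proposition}[{\cite[Proposition 3.14 and Section 4.2]{She}}]
\label{p:tree}
Given a countable dense set $Q\subset\D$, one can couple radial
$\SLE_\kappa(\kappa-6)$ curves $\eta^z$ from $1$ to $z$, $z\in Q$, as follows.
Any two of them, $\eta^z$ and $\eta^w$, trace the same path until that path
separates $z$ from $w$; given this common part, their continuations are
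independent.
\end{proposition}

This coupling is the \emph{exploration tree}. We attach a superscript $z$ to
the objects associated with the branch $\eta^z$, which is always parametrized
so that
\begin{equation}\label{e:cr}
\CR(z,D^z_t)=e^{-t}\CR(z,\D)=e^{-t}(1-|z|^2).
\end{equation}
Any fixed points may be added to $Q$ without adding randomness: by Koebe's
one-quarter theorem, $\eta^z[0,t]$ is an initial segment of $\eta^y$ for each
$y\in Q$ with $|y-z|<e^{-t}(1-|z|^2)/4$. Choosing the first such $y$ in an
enumeration of $Q$, we obtain branches $\eta^z$, $z\in\D$, which are jointly
measurable in $z$ and the tree, and which satisfy Proposition~\ref{p:tree} for
every fixed pair $z\ne w$.

\subsection{Loops and the gasket}\label{ss:loops}

Let $T^z\equiv\inf\{t:\theta^z_t=2\pi\}$; this time is a.s.\ finite, for
instance by Lemma~\ref{l:moment} below. By definition
\cite[Section 4.3]{She}, the outermost $\CLE_\kappa$ loop around $z$ follows
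$\eta^z$ from the last zero of $\theta^z$ before $T^z$ until time $T^z$, and
then follows the tree back to its starting point. The component of its
complement in $\D$ which contains $z$ is $D^z_{T^z}$, and $\cG$ is the closure
in $\D$ of the union of the outermost loops (see also
\cite[Propositions 1 and 2]{SSW}). Thus the compact set
$\cG^*\equiv\cG\cup\partial\D$ is disjoint from $D^z_{T^z}$ and contains its
boundary. By \eqref{e:cr}, the Schwarz lemma and the one-quarter theorem, for
each $z\in\D$ we have a.s.
\begin{equation}\label{e:dist}
\tfrac14(1-|z|^2)\,e^{-T^z}\le\dist(z,\cG^*)\le e^{-T^z}.
\end{equation}
The loops enter the proof only through \eqref{e:dist}.

\subsection{Diffusion estimate}\label{ss:diffusion}

Write $T\equiv T^0$. For $p,\lambda>0$ and $t<T$ let
$V_t\equiv e^{\lambda t}\cos^p(\theta_t/4)$. It\^o's formula and the identity
$2\tan(x/4)\cot(x/2)=1-\tan^2(x/4)$ give
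\begin{equation}\label{e:ito}
\frac{dV_t}{V_t}=-\frac{p\sqrt\kappa}{4}\tan(\theta_t/4)\,dB_t
-\Bigl[\frac{p\alpha}{q}-\lambda
+\frac{\kappa p(q-p)}{32}\tan^2(\theta_t/4)\Bigr]dt.
\end{equation}
The drift vanishes for $(p,\lambda)=(q,\alpha)$, which gives the martingale of
\cite{LSW,SSW}. Taking $p<q$ gives the following weak form of their one-point
estimate.

\begin{lemma}\label{l:moment}
If $0<\lambda<\alpha$, then $\E[e^{\lambda T}]<\infty$.
\end{lemma}

\begin{proof}
Choose $p<q$ with $p\alpha/q>\lambda$. The bracket in \eqref{e:ito} is then at
least $c/\cos^2(\theta_t/4)$ for some $c>0$. As $p<2$, the drift of $V_t$ is
at most $-ce^{\lambda t}$. Stopping at
$T_k\equiv k\wedge\inf\{t:\theta_t=2\pi-1/k\}$ and using $V\ge0$, we get
$c\,\E\int_0^{T_k}e^{\lambda t}\,dt\le V_0=1$. Now let $k\to\infty$.
\end{proof}

\subsection{Hadamard's formula and distortion}\label{ss:hadamard}

The next lemma is deterministic: it holds for any continuous driving function.

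\begin{lemma}\label{l:clock}
Let $z\ne w$ be points of $\D$, and put $\ell\equiv G_\D(z,w)$ and
$\tau\equiv\inf\{t:w\notin D^z_t\}\in(0,\infty]$. Then
$t\mapsto\ell-G_{D^z_t}(z,w)$ is an increasing $C^1$ diffeomorphism from
$[0,\tau)$ onto $[0,\ell)$. Let $u\mapsto a(u)$ be its inverse, and let
$b(u)\equiv\log[\CR(w,\D)/\CR(w,D^z_{a(u)})]$. For $0\le u<\ell$,
\begin{align}
a'(u)\,b'(u)&=1,\label{e:hadamard}\\
\max\{e^{a(u)},e^{b(u)}\}&\le e^\ell/(\ell-u)^2.\label{e:koebe}
\end{align}
\end{lemma}

\begin{proof}
Every simply connected domain $U\subseteq\D$ containing $z$ and $w$ satisfies
\begin{equation}\label{e:growth}
\CR(z,\D)/\CR(z,U)\le e^\ell/G_U(z,w)^2.
\end{equation}
To see this, and for the rest of the proof, we may take $z=0$ by M\"obius
invariance. With $r\equiv e^{-G_U(0,w)}$, Koebe's growth theorem
\cite[Theorem 1.3]{Pom} reads
\[
e^{-\ell}=|w|\le\CR(0,U)\frac{r}{(1-r)^2}
=\frac{\CR(0,U)}{4\sinh^2(G_U(0,w)/2)},
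\]
and \eqref{e:growth} follows from $\sinh x\ge x$.

For $t<\tau$ write
\[
\zeta\equiv g_t(w),\qquad h\equiv\frac{W_t+\zeta}{W_t-\zeta},\qquad
P\equiv\Re h=\frac{1-|\zeta|^2}{|W_t-\zeta|^2}>0.
\]
We have $G_{D_t}(0,w)=-\log|\zeta|$, so
$\partial_tG_{D_t}(0,w)=-P$ by \eqref{e:loewner}. Moreover
$G_{D_t}(0,w)\to0$ as $t\uparrow\tau$: if $\tau<\infty$ this is because
$|\zeta|\to1$, and if $\tau=\infty$ it follows from \eqref{e:growth}. This
proves the first assertion, with $a'=1/P$.

Next, $\CR(w,D_t)=(1-|\zeta|^2)/|g_t'(w)|$, and \eqref{e:loewner} gives
\[
\partial_t\log|g_t'(w)|=P+\tfrac12\Re(h^2-1),\qquad
-\partial_t\log(1-|\zeta|^2)=\frac{2|\zeta|^2}{|W_t-\zeta|^2}
=\tfrac12|h-1|^2.
\]
Adding these, $-\partial_t\log\CR(w,D_t)=\frac12(\Re(h^2)+|h|^2)=P^2$. Hence
$b'=P^2a'=P$, which proves \eqref{e:hadamard}. Finally, \eqref{e:koebe} is
\eqref{e:growth} for $U=D^z_{a(u)}$, applied once as written and once with $z$
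and $w$ exchanged.
\end{proof}

\section{Proofs}\label{s:proofs}

The gasket in $D$ is by definition a conformal image of the gasket in $\D$.
Conformal maps are locally bi-Lipschitz and therefore preserve Hausdorff
dimension, so we take $D=\D$. In Section~\ref{ss:mart} we attach to each point
a weight which has mean close to $1$ and vanishes unless the point is near the
gasket. We bound the correlations of these weights in
Section~\ref{ss:twopoint} and deduce the theorem in Section~\ref{ss:dim}.

\subsection{Stopped martingales}\label{ss:mart}

Fix $0<\eps\le1/8$ and $K>1$. The coefficient of $dB_t$ in \eqref{e:ito} blows
up at $2\pi$, so we stop at a barrier which slowly approaches $2\pi$. Let
\[
\sigma\equiv\inf\{t:\cos(\theta_t/4)\le e^{-\eps t}/K\},\qquad
M_t\equiv e^{\alpha(t\wedge\sigma)}\cos^q(\theta_{t\wedge\sigma}/4),\qquad
X_n\equiv M_n\mathbf{1}\{\sigma>n\}.
\]
Then $0<\sigma<T$. By \eqref{e:ito} and $q\sqrt\kappa/4<1$, the process $M$ is
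a continuous local martingale with $M_0=1$ and
\begin{equation}\label{e:M}
0<M_t\le e^{\alpha t},\qquad
d\langle M\rangle_t\le K^2e^{2\eps t}M_t^2\,dt.
\end{equation}
The first bound shows that it is a martingale. Since
$M_\sigma=K^{-q}e^{(\alpha-q\eps)\sigma}$, and $0<\alpha-q\eps<\alpha$ by
\eqref{e:range},
\begin{equation}\label{e:onepoint}
\E[X_n]=1-\E[M_\sigma;\sigma\le n]
\ge1-K^{-q}\,\E\bigl[e^{(\alpha-q\eps)T}\bigr].
\end{equation}
By Lemma~\ref{l:moment}, the right-hand side tends to $1$ as $K\to\infty$.

Let $M^z$ and $X^z_n$ be the same objects built from $\theta^z$. Our main
estimate is the following.

\begin{lemma}\label{l:twopoint}
For all $n\ge1$ and all $z\ne w$ in $\D$, with $\ell\equiv G_\D(z,w)$,
\[
\E[X^z_nX^w_n]\le\E[M^z_nM^w_n]\le
\Phi(\ell)\equiv\exp\bigl\{3K^2\sqrt{\ell\wedge1}+\alpha(1+8\eps)\ell\bigr\}.
\]
\end{lemma}

The growth of $\Phi$ at infinity will give the dimension, and the fact that
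$\Phi(\ell)\to1$ as $\ell\to0$ will give probability one.

\subsection{Correlation of two branches}\label{ss:twopoint}

We use the Kunita--Watanabe inequality \cite[Proposition IV.1.15]{RY} in the
following form. If $Y$ and $Z$ are continuous martingales in one filtration,
with $d\langle Y\rangle_u\le\varphi_u\,du$ and
$d\langle Z\rangle_u\le\psi_u\,du$, then
$|d\langle Y,Z\rangle_u|\le\sqrt{\varphi_u\psi_u}\,du$.

\begin{proof}[Proof of Lemma~\ref{l:twopoint}]
The first inequality holds because $0\le X_n\le M_n$. For the second,
parametrize the common part of $\eta^z$ and $\eta^w$ by the decrease
$u\in[0,\ell]$ of the Green's function of $z$ and $w$, as in
Lemma~\ref{l:clock}, and let $(\cH_u)$ be the filtration it generates. Time $u$
corresponds to time $a(u)$ for $\eta^z$ and to time $b(u)$ for $\eta^w$. The
limits $a(\ell)$ and $b(\ell)$ are the times at which the branches separate
$z$ from $w$. Set
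\[
Y_u\equiv M^z_{a(u)\wedge n},\qquad Z_u\equiv M^w_{b(u)\wedge n},\qquad
0\le u\le\ell.
\]
Each $a(u)$ is a stopping time for $\eta^z$ and each $b(u)$ is a stopping time
for $\eta^w$, and either stopped curve generates $\cH_u$. Since $M^z$ and
$M^w$ are martingales in the filtrations of their own branches, optional
stopping shows that $Y$ and $Z$ are bounded continuous $(\cH_u)$-martingales,
with $Y_\ell=\E[M^z_n\mid\cH_\ell]$ and $Z_\ell=\E[M^w_n\mid\cH_\ell]$. The
branches are conditionally independent given $\cH_\ell$
(Proposition~\ref{p:tree}), so
\[
\E[M^z_nM^w_n]=\E[Y_\ell Z_\ell].
\]

By \eqref{e:M} and the change of time,
\[
d\langle Y\rangle_u\le K^2e^{2\eps a(u)}Y_u^2\,a'(u)\,du,\qquad
d\langle Z\rangle_u\le K^2e^{2\eps b(u)}Z_u^2\,b'(u)\,du.
\]
In the Kunita--Watanabe inequality the two speeds cancel, by
\eqref{e:hadamard}. Together with \eqref{e:koebe} this gives
\[
d\langle Y,Z\rangle_u\le K^2e^{\eps(a(u)+b(u))}Y_uZ_u\,du
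\le K^2e^{2\eps\ell}(\ell-u)^{-4\eps}\,Y_uZ_u\,du.
\]
Let $0<x\le\ell\wedge1$. For $u\in[\ell-x,\ell)$ we have
$(\ell-u)^{-4\eps}\le(\ell-u)^{-1/2}$. By the product rule, the bounded
continuous process $Y_uZ_u\exp\{2K^2e^{2\eps\ell}\sqrt{\ell-u}\}$ is therefore
a supermartingale on $[\ell-x,\ell]$, whence
\begin{equation}\label{e:super}
\E[Y_\ell Z_\ell]\le
\exp\bigl\{2K^2e^{2\eps\ell}\sqrt x\bigr\}\,\E[Y_{\ell-x}Z_{\ell-x}].
\end{equation}

If $\ell\le1$, take $x=\ell$. Since $Y_0Z_0=1$ and
$2e^{2\eps\ell}\le2e^{1/4}<3$, the right-hand side of \eqref{e:super} is at
most $\exp\{3K^2\sqrt\ell\}$.

If $\ell>1$, take $x=e^{-4\eps\ell}$, so that the exponential factor in
\eqref{e:super} equals $e^{2K^2}$. By \eqref{e:M} and \eqref{e:koebe},
\[
Y_{\ell-x}\le(e^\ell/x^2)^\alpha=e^{\alpha(1+8\eps)\ell},
\]
while $\E[Z_{\ell-x}]=1$. In both cases $\E[Y_\ell Z_\ell]\le\Phi(\ell)$.
\end{proof}

\subsection{Hausdorff dimension}\label{ss:dim}

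For $\gamma>0$ and a finite measure $\mu$ on $\mathbb{C}$, let
$I_\gamma(\mu)\equiv\iint|z-w|^{-\gamma}\,\mu(dz)\,\mu(dw)$. A set which
carries a nonzero measure with $I_\gamma(\mu)<\infty$ has Hausdorff dimension
at least $\gamma$ \cite[Theorem 4.27]{MP}. For $0<R<1$ write
$\Delta_R\equiv\{z:|z|\le R\}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Upper bound} (as in \cite{SSW}). Fix $R<1$ and $0<\lambda<\alpha$, and
cover $\Delta_R$ by $O(r^{-2})$ disks of radius $r$ centered in $\Delta_R$. By
\eqref{e:dist} and Lemma~\ref{l:moment}, each of them meets $\cG$ with
probability at most $\P[e^T\ge(1-R^2)/(4r)]=O(r^\lambda)$. If $N_r$ is the
number which do, Fatou's lemma gives
$\liminf r^{2-\lambda}N_r<\infty$ a.s.\ along $r=2^{-k}$. Hence
$\dim(\cG\cap\Delta_R)\le2-\lambda$ a.s. Let $\lambda\uparrow\alpha$ and
$R\uparrow1$.

\emph{Lower bound.} Fix $0<\gamma<2-\alpha$ and $\delta>0$. Choose
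$\eps\in(0,1/8]$ so that $\beta\equiv\alpha(1+8\eps)$ satisfies
$\beta+\gamma<2$. By \eqref{e:onepoint}, choose $K$ so that
$\E[X^z_n]\ge1-\delta$ for all $z$ and $n$. Then choose $\ell_0>0$ with
$\Phi(\ell_0)\le1+\delta$.

Let $m(dz)\equiv(1-|z|^2)^{-2}\,dz$ be hyperbolic area on $\D$. Both $m$ and
$G_\D$ are M\"obius invariant, so for every $z\in\D$,
\[
\int_{\{w:\,G_\D(z,w)>\ell_0\}}\Phi(G_\D(z,w))\,m(dw)
\le e^{3K^2}\int_{|w|<e^{-\ell_0}}|w|^{-\beta}\,m(dw)\equiv C<\infty.
\]
Since $m(\D)=\infty$, we can fix $R<1$ with $m(\Delta_R)\ge C/\delta$. Let
$\nu$ be the restriction of $m$ to $\Delta_R$, normalized to have mass $1$, and
define
\[
\mu_n(dz)\equiv X^z_n\,\nu(dz).
\]
Then $\E[\mu_n(\D)]\ge1-\delta$. Applying Lemma~\ref{l:twopoint}, and splitting
according to whether $G_\D(z,w)\le\ell_0$,
\[
\E[\mu_n(\D)^2]\le\iint\Phi(G_\D(z,w))\,\nu(dz)\,\nu(dw)
\le1+\delta+\frac{C}{m(\Delta_R)}\le1+2\delta.
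\]
Consequently $\E[(\mu_n(\D)-1)^2]\le4\delta$. The same lemma and the bound
$e^{G_\D(z,w)}\le2/|z-w|$ give
\[
\E[I_\gamma(\mu_n)]\le
2^\beta e^{3K^2}\iint|z-w|^{-\beta-\gamma}\,\nu(dz)\,\nu(dw)\equiv A,
\]
and $A<\infty$ because $\nu$ has bounded density and $\beta+\gamma<2$. By
Markov's inequality, each of the events
\[
E_n\equiv\bigl\{\tfrac12\le\mu_n(\D)\le\tfrac32,\
I_\gamma(\mu_n)\le A/\delta\bigr\}
\]
has probability at least $1-17\delta$. Hence, with probability at least
$1-17\delta$, infinitely many of them occur.

When this happens, a subsequence of the corresponding measures $\mu_n$
converges weakly on the compact set $\Delta_R$ to a measure $\mu$ of mass at
least $1/2$. The energy is lower semicontinuous under weak convergence, so
$I_\gamma(\mu)\le A/\delta$. If $X^z_n>0$ then $T^z>n$, so by \eqref{e:dist}
and Fubini's theorem, a.s.
\[
\int\dist(z,\cG^*)\,\mu_n(dz)\le e^{-n}\mu_n(\D)\qquad\text{for all }n.
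\]
Passing to the limit, we see that $\mu$ is carried by
$\cG^*\cap\Delta_R\subseteq\cG$. We conclude that
$\P[\dim\cG\ge\gamma]\ge1-17\delta$. Since $\delta>0$ and $\gamma<2-\alpha$
were arbitrary, $\dim\cG\ge2-\alpha$ almost surely.
\end{proof}

\end{document}
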